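\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{A Short Proof of the Achievable Rate Region for Streaming over Multi-Access Relayed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sources stream messages to a destination through a common relay, over packet erasure links and under a strict deadline. Facenda, Domanovitz, Khisti, Tan and Apostolopoulos gave a closed-form achievable rate region for this network, by analyzing the delay spectra of concatenated point-to-point codes. We give a short, self-contained proof of a slightly stronger statement. We first decide when the relay forwards each part of a message, and then protect each link with one Reed--Solomon code. The redundancy of a link then depends only on its largest block, and the three terms of the closed form are the three possible values of one sum. Changing one parameter in the proof gives a closed-form region containing the first. A separate converse shows that this is the exact capacity region for non-adaptive relays.
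\end{abstract}

\begin{IEEEkeywords}
Streaming Codes, Multi-Access Relay Network, Symbol-Wise Decode-and-Forward, Packet Erasure Channel, Rate Region
\end{IEEEkeywords}

\section{Introduction}

Interactive applications such as video conferencing and cloud gaming produce a sequence of messages, each of which is useless after a short deadline. There is often no time to retransmit a lost packet, so redundancy must be sent in advance. Codes designed for this purpose are called streaming codes. For a single link, they were studied under burst erasures in \cite{MS04}, and under both burst and arbitrary erasures in \cite{LH12,BKTA13}.

When a relay stands between the source and the destination, the two hops must share the available delay. Fong et al.~\cite{Fong20} showed that different symbols of a message should divide it differently: a symbol that reaches the relay early can afford a slow second hop. Their strategy is called symbol-wise decode-and-forward. Facenda et al.~\cite{Facenda21} extended it to two sources that share a relay. Their main theorem \cite[Theorem~2]{Facenda21} gives a rate for the second source as an explicit function of the rate of the first.

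The proof in \cite{Facenda21} starts from the delay spectrum of interleaved MDS codes, that is, the list of decoding delays of their symbols. Concatenation and permutation are used to realize a family of spectra. This leads to a feasibility test with one inequality for every delay, and the list is reduced to three inequalities by differentiating two rational functions. We know of no other proof. In this paper, we fix the forwarding times before choosing any code, which removes all of these steps. The whole argument consists of Lemma~\ref{lem:schedule} and the computation in Section~\ref{sec:fixed}. The only fact about codes that it uses is polynomial interpolation.

\subsection{Related Works}

Our codes are close relatives of those in \cite{Fong20,Facenda21}. The diagonal codewords on the first hop and the complementary delays on the two hops come from \cite{Fong20}. Spreading the first user's symbols evenly over the delays, and running the relay at its largest rate, are choices made in \cite{Facenda21}. Spreading one codeword per message over the packets before its deadline is the intra-session coding of \cite{LH12}. Placing several symbols of an MDS codeword in one packet was studied for a single link in \cite{RVK21}. What we add is a description of the code by block sizes, in which the constraints can be checked one forwarding time at a time.

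Our converse uses periodic erasure patterns, a standard tool in this area \cite{BKTA13}, averaged over their offsets as in \cite{Fong19}. Its single-link step is an entropic version of the delay-spectrum bound proved for systematic codes in \cite{Facenda22link}. The two hops are joined by the conservation law for directed information \cite{MM05}. Relays that adapt to the observed erasures can attain higher rates \cite{Facenda22adapt}, and the converse does not apply to them.

\section{System Model and Main Results}

We use the model of \cite{Facenda21}. At each time $t\ge0$, source $i\in\{1,2\}$ obtains a message $s_{t,i}\in\FF^{k_i}$, where $\FF$ is a finite field. It sends the relay a packet $x_{t,i}\in\FF^n$, computed from its messages up to time $t$. The relay sends the destination a packet $z_t\in\FF^n$, computed from what it has received up to and including time $t$. Shorter packets are padded with zeros, and messages and packets at negative times are zero. The link from source $i$ erases at most $N_i$ packets, and the link from the relay erases at most $N_3$.

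\begin{definition}
The rate pair $(R_1,R_2)=(k_1/n,k_2/n)$ is \emph{achievable} if there is a code with which the destination recovers $s_{t,1}$ and $s_{t,2}$ by time $t+T$, for all $t$, all messages and all admissible erasure patterns.
\end{definition}

\begin{definition}\label{def:nonadaptive}
A code is \emph{non-adaptive} if, for fixed messages, the packets $z_t$ are the same under all admissible erasure patterns on the first hop.
\end{definition}

Definition~\ref{def:nonadaptive} is how we formalize the restriction described in \cite[Remark~1]{Facenda21}. The same definition is used for one source in \cite{Wang26}. Rates of codes are rational, so we consider rational pairs and obtain the others by taking the closure.

Throughout, $N_1\ge N_2\ge1$ and $T\ge N_1+N_3$. We write
\[
C(T,N)=\frac{T+1-N}{T+1},\qquad D=T-N_3,\qquad m_i=D+1-N_i\quad(i=1,2).
\]
For a given rate pair, we also write
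\[
h_1=\frac{1-R_1}{N_1},\qquad h_2=\frac{1-R_2}{N_2},\qquad h_3=\frac{1-R_1-R_2}{N_3},
\]
the last only when $N_3\ge1$. Thus $h_j$ is the fraction of a packet that link $j$ can spend on each erasure.

\subsection{Main contributions}

Our main contribution is a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $N_2\ge N_3$ and $|\FF|\ge T+1$. A rational pair with $0\le R_1\le C(T-N_3,N_1)$ and
\begin{equation}\label{eq:main}
0\le R_2\le\min\bigl(C(T-N_3,N_2),\; C(T-N_2,N_3)-R_1,\; R_2'\bigr),
\end{equation}
where
\[
R_2'=\frac{N_2}{N_1}\left[\frac{N_1}{N_2}-1-R_1+\frac{T+1-N_1-N_3}{T+1-N_2}\right],
\]
is achievable by a time-invariant, non-adaptive code. The minimum in \eqref{eq:main} is nonnegative.
\end{theorem}

This contains \cite[Theorem~2]{Facenda21}. There, the middle entry of the minimum is $C(T-N_2,N_3)-C(T-N_3,N_1)$, which is no larger than ours. That theorem is stated for the weak relay-destination bottleneck regime, which means $N_1\ge N_2\ge N_3$ together with a further lower bound on $T$ \cite[Section~V]{Facenda21}. We do not need that bound.

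The same code also closes the gap between the inner and outer bounds of \cite{Facenda21}.

\begin{theorem}\label{thm:capacity}
Let $N_3\ge1$ and $|\FF|\ge T+1$. A rational pair $R_1,R_2\ge0$ is achievable by a non-adaptive code if and only if
\begin{gather}
R_1\le m_1h_1,\qquad R_2\le m_2h_2,\qquad R_1+R_2\le m_2h_3,\label{eq:old}\\
R_1\le m_1h_3,\qquad R_1+R_2\le (N_1-N_2)h_2+m_1h_3.\label{eq:new}
\end{gather}
\end{theorem}

All five inequalities are linear in the rates. Those in \eqref{eq:old} rearrange to $R_i\le C(T-N_3,N_i)$ and $R_1+R_2\le C(T-N_2,N_3)$, which is the outer bound of \cite[Theorem~1]{Facenda21}.

\section{Upper Bound}

This section concerns only Theorem~\ref{thm:capacity}. Fix a delay $\delta$. Information that leaves the relay within $\delta$ time steps must cross the first hop quickly, and the remaining information must cross the second hop quickly. The next lemma bounds the two parts. It is proved in the Appendix.

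\begin{lemma}\label{lem:cut}
Let $N_3\ge1$. For every pair achieved by a non-adaptive code, every nonempty $A\subseteq\{1,2\}$ and every integer $0\le\delta\le D$,
\[
\sum_{i\in A}R_i\le\sum_{i\in A}(\delta+1-N_i)^+\,h_i+(D-\delta)\,h_3 .
\]
\end{lemma}

The choices $(A,\delta)=(\{1\},D)$, $(\{2\},D)$ and $(\{1,2\},N_2-1)$ give \eqref{eq:old}. The choices $(\{1\},N_1-1)$ and $(\{1,2\},N_1-1)$ give \eqref{eq:new}.

\section{Symbol-Wise Decode-and-Forward with a Fixed Schedule}

A \emph{schedule} is a pair of nonnegative rational functions $w_1,w_2$ on $\{0,\dots,D\}$ with $w_i(d)=0$ for $d<N_i$. The relay will forward $nw_i(d)$ symbols of each message of source $i$ exactly $d$ steps after the message is generated.

\begin{lemma}\label{lem:schedule}
Let $|\FF|\ge T+1$, let $w_1,w_2$ be a schedule, and put $R_i=\sum_d w_i(d)$. Suppose that, for every $d$,
\begin{equation}\label{eq:fit}
R_i+N_iw_i(d)\le1\quad(i=1,2),\qquad R_1+R_2+N_3\bigl(w_1(d)+w_2(d)\bigr)\le1 .
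\end{equation}
Then $(R_1,R_2)$ is achievable by a time-invariant, non-adaptive code.
\end{lemma}

\begin{IEEEproof}
Given $m\le T+1-N$ data blocks of at most $p$ symbols each, we can append $N$ parity blocks of $p$ symbols so that any $N$ lost blocks can be recovered. To do so, pad the data blocks to length $p$ with zeros, which are not transmitted. In each coordinate, interpolate a polynomial of degree less than $m$ through the data, and evaluate it at $N$ further points. We call the resulting $m+N$ blocks a codeword.

Choose $n$ so that all $nw_i(d)$ are integers. Split $s_{t,i}$ into blocks $s_{t,i}[d]$ of $nw_i(d)$ symbols.

\emph{Sources.} For each $\tau$, source $i$ forms a codeword with data blocks $s_{\tau-d,i}[d]$, $N_i\le d\le D$, and $N_i$ parity blocks. Each data block is sent when it is generated, at time $\tau-d\le\tau-N_i$. The parity blocks follow at times $\tau-N_i+1,\dots,\tau$. The blocks travel in distinct packets, so the relay decodes the codeword at time $\tau$. Hence it knows $s_{t,i}[d]$ at time $t+d$.

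\emph{Relay.} For each $t$, the relay forms a codeword with data blocks $(s_{t,1}[d],s_{t,2}[d])$, $0\le d\le D$, and $N_3$ parity blocks. Data block $d$ is sent at time $t+d$, when it is known. The parity blocks follow at times $t+D+1,\dots,t+T$. Again the blocks travel in distinct packets, so the destination recovers both messages at time $t+T$.

\emph{Packet sizes.} A packet of source $i$ holds one data block for each $d$ and $N_i$ parity blocks, which makes $n\bigl(R_i+N_i\max_d w_i(d)\bigr)$ symbols. Likewise, a packet of the relay holds $n\bigl(R_1+R_2+N_3\max_d(w_1(d)+w_2(d))\bigr)$ symbols. By \eqref{eq:fit}, these sizes are at most $n$. The rules are the same at all times, and the relay's packets depend only on the messages.
\end{IEEEproof}

\begin{remark}
In \cite[Definition~1]{Facenda21}, the relay retains only the last $T+1$ packets of each source, together with its estimates of the earlier messages. Our code meets this requirement, because these estimates are correct and the older packets can be recomputed from them.
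\end{remark}

\section{Achievable Rate Region}

It remains to choose a schedule. We spread the first user evenly, and give the second user the space that is left.

\subsection{Fixed Bottleneck}\label{sec:fixed}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $h=1/(m_2+N_3)$ and $u=R_1/m_1$. In this notation,
\[
C(T-N_3,N_i)=\frac{m_i}{m_i+N_i},\quad C(T-N_2,N_3)=m_2h,\quad N_1R_2'=N_1-N_2+N_2(m_1h-R_1).
\]
The bound on $R_1$ and the hypothesis $N_2\ge N_3$ give
\begin{equation}\label{eq:u}
u\le\frac1{m_1+N_1}=\frac1{m_2+N_2}\le h .
\end{equation}
In particular $R_1\le m_1h\le m_2h$, so the minimum in \eqref{eq:main} is nonnegative. Since $N_2h_2=1-R_2$, the three upper bounds in \eqref{eq:main} are equivalent, in order, to
\begin{equation}\label{eq:three}
R_2\le m_2h_2,\qquad R_2\le m_2h-R_1,\qquad R_2\le(N_1-N_2)h_2+m_1h-R_1 .
\end{equation}

Define
\[
w_1(d)=u\quad(N_1\le d\le D),\qquad c(d)=\min\bigl(h_2,\;h-w_1(d)\bigr)\quad(N_2\le d\le D),
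\]
and let both be zero elsewhere. Then $w_1$ sums to $R_1$, and $c\ge0$ by \eqref{eq:u}. Moreover,
\[
\sum_d c(d)=(N_1-N_2)\min(h_2,h)+m_1\min(h_2,h-u).
\]
As $m_2=(N_1-N_2)+m_1$, this sum equals the first right-hand side in \eqref{eq:three} if $h_2\le h-u$, the second if $h_2\ge h$, and the third otherwise. It is therefore at least $R_2$, and we can scale $c$ down to a function $w_2\le c$ that sums to $R_2$. Finally, for every $d$,
\begin{align*}
R_1+N_1w_1(d)&\le(m_1+N_1)u\le1,\\
R_2+N_2w_2(d)&\le R_2+N_2h_2=1,\\
R_1+R_2+N_3\bigl(w_1(d)+w_2(d)\bigr)&\le R_1+R_2+N_3h\le(m_2+N_3)h=1 .
\end{align*}
Lemma~\ref{lem:schedule} completes the proof.
\end{IEEEproof}

\begin{remark}
For $T<N_1+N_3$, the range of $R_1$ is empty unless $T=N_1+N_3-1$. In that case $m_1=R_1=0$, and the proof applies with $u=0$ whenever \eqref{eq:main} is defined. The field size is also no restriction. Over a smaller field, we code over an extension and write each symbol as a vector, which leaves the rates unchanged.
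\end{remark}

\subsection{Optimized Bottleneck}

The number $h$ bounds the size of the relay's blocks. In \cite[Section~V-C]{Facenda21}, the relay's code is tuned by a numerical search. Here we can simply give $h$ the largest value that fits in a packet.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:capacity}]
Necessity follows from Lemma~\ref{lem:cut}. For sufficiency, use the schedule above with $h=h_3$. The first inequality in \eqref{eq:old} gives $(m_1+N_1)u\le1$, and the first in \eqref{eq:new} gives $u\le h$. The remaining three inequalities are exactly \eqref{eq:three}. Hence $w_2$ exists as before, and \eqref{eq:fit} holds because $R_1+R_2+N_3h=1$.
\end{IEEEproof}

\subsection{Example}

Take $(N_1,N_2,N_3)=(3,2,1)$, $T=6$ and $(R_1,R_2)=(1/2,3/10)$, as in \cite[Section~V-D]{Facenda21}. Then $h=1/5$, $u=1/6$ and $h_2=7/20$. With $n=30$, the proof of Theorem~\ref{thm:main} gives the block sizes in Table~\ref{tab:ex}, and every packet fits.

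\begin{table}[h]
\centering
\caption{Block sizes for $N_1=3$, $N_2=2$, $N_3=1$, $T=6$ and $n=30$}\label{tab:ex}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $d=2$ & $d=3$ & $d=4$ & $d=5$ & Parity symbols & Total\\ \hline
Source 1 & 0 & 5 & 5 & 5 & $3\cdot5$ & 30\\ \hline
Source 2 & 6 & 1 & 1 & 1 & $2\cdot6$ & 21\\ \hline
Relay & 6 & 6 & 6 & 6 & $1\cdot6$ & 30\\ \hline
\end{tabular}
\end{table}

\section{Comments and Limitations}

The hypothesis $N_2\ge N_3$ enters the proof of Theorem~\ref{thm:main} only through \eqref{eq:u}, but it cannot be dropped. For $(N_1,N_2,N_3)=(3,1,2)$ and $T=5$, the bound \eqref{eq:main} would allow the pair $(1/4,7/20)$. This pair violates the first inequality in \eqref{eq:new}, which reads $3R_1+R_2\le1$. The same pair is asserted to be achievable in \cite[Section~VII-C]{Facenda21}, which treats the regime $N_3\ge N_2$. That assertion therefore fails for non-adaptive codes. It is separate from the main theorem of that paper.

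Our converse allows nonlinear and time-varying codes, but it relies on Definition~\ref{def:nonadaptive}. We do not determine the capacity region for adaptive relays. We have also made no attempt to minimize $n$, which must clear the denominators of the schedule.

\section{Conclusion}

Once the forwarding times are fixed, each link pays for one copy of its largest block per erasure. This observation and one two-term sum prove the achievable region of \cite{Facenda21}. With the best block size at the relay, the same construction attains the whole non-adaptive capacity region.

\appendix

We prove Lemma~\ref{lem:cut}. Logarithms are to base $|\FF|$, and $U^t$ denotes $(U_0,\dots,U_t)$, which is empty for $t<0$. We start with a bound for one link.

\begin{lemma}\label{lem:link}
Let $U_0,U_1,\dots$ be random packets in $\FF^n$ with $H(U^{t-1})\ge k(t-T)$ for all $t\ge0$, and let $P\ge N\ge1$. Suppose that, for $0\le t<L$, the random variable $V_t$ is determined by $U^{t-1}$ together with any $P-N$ of the packets $U_t,\dots,U_{t+P-1}$. Then
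\[
\sum_{t<L}I(U_t;V_t\mid U^{t-1})\le\frac{P-N}{N}\bigl[(n-k)(L+P)+kT\bigr].
\]
\end{lemma}

\begin{IEEEproof}
Erase the packets whose times lie in $N$ consecutive residue classes modulo $P$. Let $Y$ consist of the surviving packets with $t<L+P$. By the chain rule,
\[
H(Y)=\sum_{t<L+P}I(U_t;Y\mid U^{t-1}).
\]
If $U_t$ survives, its term equals $H(U_t\mid U^{t-1})$. If $U_t$ is erased and $t<L$, its term is at least $I(U_t;V_t\mid U^{t-1})$, because $U^{t-1}$ and $Y$ determine $V_t$. Since $H(Y)$ is at most $n$ times the number of survivors,
\[
\sum_{\substack{t<L\\ \text{erased}}}I(U_t;V_t\mid U^{t-1})\le\sum_{\substack{t<L+P\\ \text{surviving}}}\bigl(n-H(U_t\mid U^{t-1})\bigr).
\]
Add these inequalities over the $P$ shifts of the pattern. Each time is erased in $N$ shifts and survives in $P-N$. The right-hand sides therefore add up to $(P-N)\bigl[n(L+P)-H(U^{L+P-1})\bigr]$, and the entropy hypothesis gives the claim.
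\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cut}]
Let all messages be independent and uniform. By non-adaptivity, each $z_t$ is a function of the messages alone. The packets $z^{t+T}$ determine both users' messages up to time $t$. The packets $x_i^{t+T}$ determine those of user $i$, since we can set the other user's messages to zero and simulate the relay and the destination. So the entropy hypothesis of Lemma~\ref{lem:link} holds for $x_i$ with $k=k_i$, and for $z$ with $k=k_1+k_2$.

Put $X_t=(x_{t,i})_{i\in A}$. Both $X^{L-1}$ and $z^{L-1+\delta}$ determine the first $L-T$ messages of the users in $A$. Telescoping $I(X^t;z^{t+\delta})$ over $t$ with the chain rule, as in \cite{MM05}, we obtain
\begin{align}
(L-T)\sum_{i\in A}k_i&\le I(X^{L-1};z^{L-1+\delta})\nonumber\\
&=\sum_{t<L}I(X_t;z^{t+\delta}\mid X^{t-1})+\sum_{t<L}I(z_{t+\delta};X^{t-1}\mid z^{t+\delta-1}).\label{eq:split}
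\end{align}
Below, $O(1)$ denotes a quantity bounded independently of $L$.

\emph{First sum.} Let $W_i$ be the messages of the user other than $i$, up to time $L+T$. By the chain rule, $I(X_t;z^{t+\delta}\mid X^{t-1})$ is a sum over $i\in A$ of terms $I(x_{t,i};z^{t+\delta}\mid x_i^{t-1},G)$, where $G$ consists of packets of the other user, possibly none. As $G$ is a function of $W_i$, and $W_i$ is independent of $x_i$, such a term is at most
\[
I(x_{t,i};z^{t+\delta},W_i\mid x_i^{t-1})=I(x_{t,i};z^{t+\delta}\mid x_i^{t-1},W_i).
\]
Fix the value of $W_i$, which leaves the distribution of $x_i$ unchanged. By non-adaptivity, $z^{t+\delta}$ can be computed from $x_i^{t+\delta}$ even when any $N_i$ packets are missing. Apply Lemma~\ref{lem:link} with $U=x_i$, $V_t=z^{t+\delta}$, $N=N_i$ and $P=\max(\delta+1,N_i)$, and average over $W_i$. The first sum in \eqref{eq:split} is then at most
\[
nL\sum_{i\in A}(\delta+1-N_i)^+h_i+O(1).
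\]

\emph{Second sum.} This is at most $\sum_{t<L+\delta}I(z_t;X^{t-\delta-1}\mid z^{t-1})$. Put $P=T-\delta\ge N_3$. The messages that determine $X^{t-\delta-1}$ are decoded by time $t+P-1$, under any $N_3$ erasures of the relay's packets. Lemma~\ref{lem:link} applies with $U=z$, $V_t=X^{t-\delta-1}$, $N=N_3$ and $L+\delta$ in place of $L$. It bounds the sum by $nL(D-\delta)h_3+O(1)$.

Dividing \eqref{eq:split} by $nL$ and letting $L\to\infty$ proves the lemma.
\end{IEEEproof}

\end{document}
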